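\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Bl}{\operatorname{Bl}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[A Hopf surface in a $\partial\bar\partial$-threefold]
{A Hopf surface in a $\partial\bar\partial$-threefold:
an elliptic bundle approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

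\begin{document}

\begin{abstract}
Starting from an abelian surface blown up at two points, we construct a
compact complex threefold which satisfies the $\partial\bar\partial$-lemma
and contains the standard Hopf surface as a smooth divisor. The threefold
is the quotient of a principal elliptic bundle by a free involution, and
the lemma is checked by a short computation with forms. This reproves the
theorem of W.~Liu--S.~Rao that the $\partial\bar\partial$-lemma does not
pass to submanifolds. Classical Hodge theory takes the place of their use
of twistor spaces, deformations and resolution of singularities. The same
construction recovers their negative answer to L.~Alessandrini's question
on modifications in all dimensions $n\geq4$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact complex manifold satisfies the \emph{$\ddb$-lemma}, or is a
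\emph{$\ddb$-manifold}, if every $d$-closed form of pure type which is
$d$-, $\partial$- or $\db$-exact is $\ddb$-exact. Compact K\"ahler
manifolds are the basic examples.
P.~Deligne--P.~Griffiths--J.~Morgan--D.~Sullivan
\cite[Theorem 5.22]{DGMS75} showed that the property passes from a
modification $\tilde X$ of $X$ down to $X$, and L.~Alessandrini asked
about the other direction.

\begin{quest}[{\cite{Al17}}]\label{quest-modification}
Is every smooth modification of a $\ddb$-manifold again a $\ddb$-manifold?
\end{quest}

By work of S.~Rao--S.~Yang--X.~Yang \cite{RYY19}, S.~Yang--X.~Yang
\cite{YY20}, D.~Angella--T.~Suwa--N.~Tardini--A.~Tomassini \cite{ASTT20}
and J.~Stelzig \cite{St21a}, a nontrivial blow-up of a $\ddb$-manifold
satisfies the lemma exactly when its center does. This led L.~Meng to a
second question.

\begin{quest}[{\cite{Mn21}}]\label{quest-heredity}
Is every submanifold of a $\ddb$-manifold again a $\ddb$-manifold?
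\end{quest}

W.~Liu--Rao \cite[Main Theorem 1.3 and Corollary 1.4]{LR26} recently
answered both questions in the negative. They found a $\ddb$-threefold
containing a smooth divisor bimeromorphic to a Hopf surface. We give a
short proof of their theorem, in a slightly stronger form: the divisor is
itself a Hopf surface.

\begin{mthm}\label{main-thm}
There is a compact complex threefold $X$ with a smooth compact connected
divisor $D\subset X$ for which the following hold.
\begin{enumerate}[(i)]
\item The $\ddb$-lemma holds on $X$.
\item The submanifold $D$ is biholomorphic to the Hopf surface
$(\CC^2\setminus\{0\})/2^{\ZZ}$.
\item One has $b_1(D)=1$, and the $\ddb$-lemma fails on $D$.
\end{enumerate}
\end{mthm}

\begin{cor}\label{cor-modification}
In each dimension $n\geq3$, some $\ddb$-manifold $X^n$ contains the Hopf
manifold $(\CC^{n-1}\setminus\{0\})/2^{\ZZ}$ as a smooth divisor. When
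$n\geq4$, the blow-up of $X^n$ along a Hopf surface in this divisor is not
a $\ddb$-manifold.
\end{cor}

The proof in \cite[\S~3]{LR26} rests on N.~Honda's theorem \cite{Hn15}
that certain twistor spaces contain a non-normal divisor bimeromorphic to
a Hopf surface. It realizes these spaces as small deformations of
Moishezon twistor spaces, and then applies the openness of the
$\ddb$-lemma, embedded resolution and the blow-up criterion recalled
above. None of these results is used here. Our proof of
Theorem~\ref{main-thm} needs only the textbook facts listed in
\S~\ref{subsec-classical}. The derived blow-up formulae in the second part
of \cite{LR26} are independent of the counterexample, and we do not discuss
them.

The idea is as follows. The Hopf surface is the principal elliptic bundle
attached to $\mathcal O_{\PP^1}(-1)$, so it lies in a principal elliptic
bundle $Y$ over any surface $B$ containing a $(-1)$-curve. The lemma fails
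on $Y$, because the connection form makes the curvature $d$-exact without
making it $\ddb$-exact. We therefore divide $Y$ by a free involution which
changes the sign of both forms and moves the Hopf surface off itself. We
choose $B$ so that the curvature spans the anti-invariant cohomology and
has nonzero square. These two properties imply the lemma on the quotient.

Several ingredients have appeared before. Passing to a finite quotient in
order to gain the $\ddb$-lemma is the method of
Angella--Suwa--Tardini--Tomassini \cite{ASTT20}, who resolved a quotient
of the Iwasawa manifold. Related quotients are studied by
T.~Sferruzza--Tomassini \cite{ST22}, H.~Kasuya--Stelzig \cite{KS23} and
N.~Cesarino--Sferruzza--Tomassini \cite{CST26}. Computing the cohomology of
a principal torus bundle from its base and curvature is standard; see
T.~H\"ofer \cite{Hf93} and E.~Goldstein--S.~Prokushkin \cite[\S~7]{GP04}.
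Our threefold can also be obtained by H.~Tsuji's surgery \cite{Ts84}, as
Remark~\ref{rem-surgery} explains. As in \cite{LR26}, the failure of the
lemma is detected by an odd Betti number.

Section~\ref{sec-preliminaries} lists the classical facts and proves two
general lemmas. Section~\ref{sec-threefold} builds the pair $(X,D)$ and
proves Theorem~\ref{main-thm}. Section~\ref{sec-higher} proves
Corollary~\ref{cor-modification}.

Manifolds are connected, submanifolds are closed, embedded and complex,
and forms are smooth with complex values. We omit the symbol $\wedge$ and
do not distinguish a form on the base of a bundle from its pullback. The
letter $E$ always denotes the elliptic curve $\CC^*/2^{\ZZ}$.

\section{Preliminaries: closed representatives and invariant forms}
\label{sec-preliminaries}

After listing the results taken from the literature, we reduce the
$\ddb$-lemma to a statement about Dolbeault classes. We then show that
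these classes have invariant representatives when an elliptic curve acts.
No novelty is claimed for the two lemmas; we prove them to keep the
argument self-contained.

\subsection{Classical facts}\label{subsec-classical}

For (F1)--(F3) see \cite[Chapter 0, \S\S~6--7, and Chapter 1, \S~2]{GH94},
for (F4) see \cite[Chapter 4, \S\S~1 and 6]{GH94}, and for (F5) see
\cite[(5.21)]{DGMS75}.

\begin{enumerate}
\item[(F1)] On a compact Hermitian manifold, the $\db$-harmonic
$(p,q)$-forms make up a finite-dimensional space which maps isomorphically
onto $H^{p,q}_{\db}$.
\item[(F2)] On a compact complex $n$-fold, integration is a perfect pairing
between $H^{p,q}_{\db}$ and $H^{n-p,n-q}_{\db}$.
\item[(F3)] A compact K\"ahler manifold $B$ satisfies the $\ddb$-lemma, and
each of its Dolbeault classes contains a $d$-closed form. These
representatives give a natural ring isomorphism
$\bigoplus_{p,q}H^{p,q}_{\db}(B)\cong H^\bullet(B;\CC)$.
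\item[(F4)] Blowing up a point of a compact complex $m$-fold adds the summand
$\bigoplus_{k=1}^{m-1}\CC\varepsilon^k$ to its cohomology. Here
$\varepsilon$ is the class of the exceptional divisor, which is a
$\PP^{m-1}$ with normal bundle $\mathcal O(-1)$, and
$\int\varepsilon^m=(-1)^{m-1}$.
\item[(F5)] The odd-degree Betti numbers of a $\ddb$-manifold are even, by
Hodge decomposition and symmetry.
\end{enumerate}

\subsection{A criterion for the
\texorpdfstring{$\partial\bar\partial$}{ddbar}-lemma}

The next statement can also be read off from duality and the zigzag
decomposition of double complexes in \cite{St21b}.

\begin{lemma}\label{lem-criterion}
If every Dolbeault class of a compact complex $n$-fold $X$ contains a
$d$-closed form, then $X$ is a $\ddb$-manifold.
\end{lemma}

\begin{proof}
Let $\alpha$ be a $d$-closed $(p,q)$-form in $\im\partial+\im\db$. It
suffices to show that $\alpha$ is $\ddb$-exact. Stokes' theorem gives
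$\int_X\alpha\kappa=0$ for every $d$-closed $(n-p,n-q)$-form $\kappa$. By
the hypothesis and (F2), $\alpha$ is $\db$-exact. The same holds for
$\bar\alpha$, so $\alpha=\partial\beta$ with $\beta$ of type $(p-1,q)$.

We now use induction on $p$. If $p=0$, then $\alpha=0$. If $p>0$, the
induction hypothesis applies to the $d$-closed $(p-1,q+1)$-form $\db\beta$
and gives $\db\beta=\db\partial\gamma$ with $\gamma$ of type $(p-2,q)$.
Thus $\beta-\partial\gamma$ is $\db$-closed, and by hypothesis it equals
$\beta_0+\db\delta$ with $\beta_0$ a $d$-closed $(p-1,q)$-form. Applying
$\partial$ yields $\alpha=\ddb\delta$.
\end{proof}

\subsection{Actions of an elliptic curve}

The second lemma will reduce all computations on an elliptic bundle to
computations on its base.

\begin{lemma}\label{lem-invariant}
Let $E\times Y\to Y$ be a holomorphic action by isometries on a compact
Hermitian manifold. Then every $\db$-harmonic form on $Y$ is $E$-invariant.
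\end{lemma}

\begin{proof}
The harmonic $(p,q)$-forms are a finite-dimensional unitary representation
of the abelian group $E$. So it is enough to treat a harmonic form
$\alpha\neq0$ on which $E$ acts by a unitary character. For some
$\mu\in\CC$ we then have
\[
 (e^s)^*\alpha=e^{\mu\bar s-\bar\mu s}\alpha,\qquad s\in\CC .
\]
Let $V$ be the holomorphic vector field generating the action of $e^s$.
Applying $\partial/\partial\bar s$ at $s=0$ and using Cartan's formula, we
get $\mu\alpha=d\,\iota_{\bar V}\alpha+\iota_{\bar V}d\alpha$. Since
$\db\alpha=0$, the $(p,q)$-part of this identity is
$\mu\alpha=\db\,\iota_{\bar V}\alpha$. A nonzero harmonic form is not
$\db$-exact, so $\mu=0$.
\end{proof}

\section{A \texorpdfstring{$\partial\bar\partial$}{ddbar}-threefold
containing a Hopf surface}
\label{sec-threefold}

We first define $X$ and locate the Hopf surface in it. Next we express the
Dolbeault classes of $X$ through forms on a projective surface. Finally we
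find a $d$-closed representative of each class.

\subsection{The threefold and its divisor}

Let $A$ be an abelian surface and $t\in A$ a point of order two. Let $B$ be
the blow-up of $A$ at $0$ and $t$, with exceptional curves $C$ and $C'$.
The surface $B$ is projective, hence K\"ahler. Translation by $t$ lifts to
a holomorphic involution $\sigma$ of $B$, which has no fixed points and
exchanges $C$ and $C'$.

Put $M=\mathcal O_B(C)$ and
$L=\operatorname{Hom}(\sigma^*M,M)\cong\mathcal O_B(C-C')$. The complement
of the zero section in $L$ is the principal $\CC^*$-bundle
\[
 P=\{(x,\varphi): x\in B,\ \varphi:M_{\sigma(x)}\to M_x
 \text{ a linear isomorphism}\}.
\]
It carries the holomorphic involution
\[
 \tau(x,\varphi)=(\sigma(x),\varphi^{-1}),
\]
and $\tau\circ z=z^{-1}\circ\tau$ for $z\in\CC^*$. Hence $\tau$ descends to
the compact principal $E$-bundle $Y=P/2^{\ZZ}$ over $B$. It acts freely
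there, because it covers $\sigma$. Therefore
\[
 X:=Y/\langle\tau\rangle
\]
is a smooth compact complex threefold. Let $D\subset X$ be the image of
$Y|_C$.

\begin{prop}\label{prop-divisor}
The set $D$ is a smooth compact connected divisor in $X$, biholomorphic to
$(\CC^2\setminus\{0\})/2^{\ZZ}$.
\end{prop}

\begin{proof}
Since $C\cap C'=\varnothing$, we have $L|_C\cong\mathcal O_{\PP^1}(-1)$.
Thus $P|_C$ is $\CC^2\setminus\{0\}$ with the scalar action of $\CC^*$, and
$Y|_C\cong(\CC^2\setminus\{0\})/2^{\ZZ}$. This compact submanifold of $Y$
is disjoint from its image $Y|_{C'}$ under $\tau$. The unramified double
cover $Y\to X$ therefore embeds it in $X$.
\end{proof}

\subsection{Forms on the threefold}

Call a form or a cohomology class on $B$ \emph{even} if $\sigma^*$ fixes
it, and \emph{odd} if $\sigma^*$ changes its sign. These words do not refer
to the degree. The projections $\frac12(1\pm\sigma^*)$ preserve types and
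commute with $\partial$ and $\db$. So primitives and $d$-closed
representatives of an even or odd form can be chosen with the same parity,
and we always choose them so.

Fix a Hermitian metric on $M$ and define a real function on $P$ by
$\rho(x,\varphi)=\log\|\varphi\|^2$. It satisfies $\tau^*\rho=-\rho$ and
$z^*\rho=\rho+\log|z|^2$ for $z\in\CC^*$. The forms
\[
 \theta=\partial\rho,\qquad \bar\theta=\db\rho,\qquad \omega=\ddb\rho
\]
are thus $\CC^*$-invariant. They descend to $Y$, and $\tau$ changes their
signs. Moreover,
\begin{equation}\label{eq-structure}
 \db\theta=-\omega,\qquad \db\bar\theta=0,\qquad
 \partial\bar\theta=\omega,\qquad d\omega=0.
\end{equation}
A local holomorphic frame $\ell$ of $L$ gives a fiber coordinate $w$ on
$P$. With $f=\log\|\ell\|^2$ we have $\rho=\log|w|^2+f$, so that
\begin{equation}\label{eq-local}
 \theta=\frac{dw}{w}+\partial f,\qquad \omega=\ddb f .
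\end{equation}
In particular, $\omega$ is an odd $(1,1)$-form on $B$ which represents
$2\pi\sqrt{-1}\,c_1(L)$.

\begin{lemma}\label{lem-shape}
Let $a,h$ be even forms and $b,c$ odd forms on $B$. Then
\begin{equation}\label{eq-shape}
 \alpha=\theta\bar\theta\,a+\theta\,b+\bar\theta\,c+h
\end{equation}
is a form on $X$ which determines $a,b,c,h$, and
\begin{equation}\label{eq-dbar}
 \db\alpha=\theta\bar\theta\,\db a-\theta\,\db b
 -\bar\theta\,(\db c+\omega a)+(\db h-\omega b).
\end{equation}
Every Dolbeault class of $X$ has a representative of the shape
\eqref{eq-shape}.
\end{lemma}

\begin{proof}
By \eqref{eq-local}, each $E$-invariant form on $Y$ can be written uniquely
as in \eqref{eq-shape} with some forms $a,b,c,h$ on $B$. It is
$\tau$-invariant, and so descends to $X$, exactly when $a,h$ are even and
$b,c$ are odd. Formula \eqref{eq-dbar} follows from \eqref{eq-structure}.

By averaging, choose a Hermitian metric on $Y$ invariant under the compact
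group $E\rtimes\langle\tau\rangle$. It descends to $X$. The harmonic
representative of a Dolbeault class of $X$ lifts to a harmonic form on $Y$,
which is $E$-invariant by Lemma~\ref{lem-invariant}.
\end{proof}

The next lemma contains all that we need to know about the cohomology of
$B$.

\begin{lemma}\label{lem-odd}
Let $\beta$ be an odd $\db$-closed form of pure type on $B$.
\begin{enumerate}[(i)]
\item If $\omega\beta$ is $\db$-exact, then so is $\beta$.
\item There is an even $\db$-closed form $\gamma$ such that
$\beta-\omega\gamma$ is $\db$-exact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon,\varepsilon'$ be the classes of $C,C'$. By (F4),
\[
 H^\bullet(B;\CC)=H^\bullet(A;\CC)\oplus\CC\varepsilon\oplus\CC\varepsilon'.
\]
Translations act trivially on $H^\bullet(A;\CC)$, so the odd classes are
the multiples of $c_1(L)=\varepsilon-\varepsilon'$. By (F3), the Dolbeault
class of $\beta$ is then a constant multiple of $[\omega]$. This gives (ii)
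with $\gamma$ constant. It also gives (i), because
$\int_B(\varepsilon-\varepsilon')^2=-2$ shows that $[\omega]^2\neq0$.
\end{proof}

\subsection{Proof of the main theorem}

It remains to check the hypothesis of Lemma~\ref{lem-criterion}. We do so
by removing the terms of \eqref{eq-shape} from left to right.

\begin{prop}\label{prop-closed}
Every Dolbeault class of $X$ contains a $d$-closed form.
\end{prop}

\begin{proof}
Represent the class by a $\db$-closed $(p,q)$-form $\alpha$ as in
\eqref{eq-shape}. By \eqref{eq-dbar},
\begin{equation}\label{eq-closed}
 \db a=0,\qquad \db b=0,\qquad \omega a=-\db c,\qquad \omega b=\db h.
\end{equation}
We may add to $\alpha$ any $(p,q)$-form of the shape \eqref{eq-shape} which
is $d$-closed or $\db$-exact on $X$. After each such change we keep the
names $a,b,c,h$, and \eqref{eq-closed} still holds.

\smallskip
\noindent\emph{Step 1: removing $a$.}
By (F3), $a-\db a'$ is $d$-closed for some even $a'$. Subtracting
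$\db(\theta\bar\theta a')$ from $\alpha$, we may assume that $da=0$. The
odd form $\omega a=-\db c$ is now $d$-closed and $\db$-exact. The
$\ddb$-lemma on $B$ gives an odd $(p-1,q-1)$-form $u$ with
$\omega a=\ddb u$. On $P$ we compute
\[
 \ddb\bigl(\tfrac12\rho^2a-\rho u\bigr)
 =\theta\bar\theta\,a-\theta\,\db u+\bar\theta\,\partial u-\omega u
 +\rho\,(\omega a-\ddb u).
\]
The last term vanishes. Since $\db u,\partial u$ are odd and $\omega u$ is
even, what remains has the shape \eqref{eq-shape}. It is thus a
$(p,q)$-form on $X$, and it is $d$-closed because the left-hand side is.
Subtracting it from $\alpha$, we reach $a=0$.

\smallskip
\noindent\emph{Step 2: removing $b$.}
By \eqref{eq-closed} and Lemma~\ref{lem-odd}(i), $b=\db b'$ with $b'$ odd.
Adding
\[
 \db(\theta b')=-\theta b-\omega b'
\]
to $\alpha$, we reach $a=b=0$.

\smallskip
\noindent\emph{Step 3: removing $c$.}
Now $\db c=0$ by \eqref{eq-closed}. Lemma~\ref{lem-odd}(ii) gives
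$c=\omega\gamma+\db c'$, with $\gamma$ even and $\db$-closed and with $c'$
odd. Adding
\[
 \db(\theta\bar\theta\gamma+\bar\theta c')=-\bar\theta c
\]
to $\alpha$, we reach $a=b=c=0$.

\smallskip
We are left with an even $\db$-closed form $h$ on $B$. By (F3), $h-\db h'$
is $d$-closed for some even $h'$, and $h'$ is a form on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Proposition~\ref{prop-closed} and Lemma~\ref{lem-criterion} give (i), and
Proposition~\ref{prop-divisor} gives (ii). In polar coordinates $D$ is
diffeomorphic to $S^1\times S^3$. Hence $b_1(D)=1$, and (iii) follows from
(F5).
\end{proof}

\begin{rem}
The double cover $Y$ of $X$ is not a $\ddb$-manifold. Indeed,
$\omega=d\bar\theta$ on $Y$. If $\omega=\ddb v$ for a function $v$ on $Y$,
then $v$ would be harmonic, hence constant, on each fiber of $Y\to B$. It
would descend to $B$ and force $c_1(L)=0$ in $H^2(B;\CC)$.
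\end{rem}

\begin{rem}\label{rem-surgery}
Let $X_0$ be the quotient of $A\times E$ by $(x,z)\mapsto(x+t,z^{-1})$. The
canonical section of $M$ trivializes $L$ away from $C\cup C'$. This
identifies $X\setminus D$ with the complement in $X_0$ of the image of
$\{0\}\times E$. So $X$ arises from a projective threefold by replacing an
elliptic curve with a Hopf surface. Tsuji \cite{Ts84} used a surgery of
this kind to construct complex structures on $S^3\times S^3$, and
J.~Viaclovsky \cite[\S~4]{Vc26} develops it under the name \emph{Hopf
transformation}.
\end{rem}

\section{Higher dimensions and modifications}
\label{sec-higher}

The construction works over an abelian variety of any dimension $m\geq2$.
For $m\geq3$ the resulting manifold contains a Hopf surface of codimension
at least two, and a Betti number detects the effect of blowing it up.

\begin{proof}[Proof of Corollary~\ref{cor-modification}]
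Carry out the construction of Section~\ref{sec-threefold} with an abelian
variety $A$ of dimension $m=n-1$, and call the result $X^n$. Now
$L|_C\cong\mathcal O_{\PP^{m-1}}(-1)$, so the proof of
Proposition~\ref{prop-divisor} gives a smooth divisor
$D\cong(\CC^m\setminus\{0\})/2^{\ZZ}$.

In proving the $\ddb$-lemma we used the dimension of $B$ only for
Lemma~\ref{lem-odd}. By (F3), that lemma says that multiplication by
$\eta=\varepsilon-\varepsilon'$ is injective on the odd classes and maps
the even classes onto the odd ones. By (F4), the odd classes now have the
basis $\varepsilon^k-(\varepsilon')^k$, $1\leq k\leq m-1$. Since
$\varepsilon\varepsilon'=0$, for $k\geq1$ we have
\[
 \eta\bigl(\varepsilon^k-(\varepsilon')^k\bigr)
 =\varepsilon^{k+1}+(\varepsilon')^{k+1},\qquad
 \eta\bigl(\varepsilon^k+(\varepsilon')^k\bigr)
 =\varepsilon^{k+1}-(\varepsilon')^{k+1}.
\]
The first product is nonzero for $k\leq m-1$ by (F4), which proves
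injectivity. The second, together with $\eta\cdot1=\eta$, proves
surjectivity. Hence Proposition~\ref{prop-closed} holds with the same
proof, and $X^n$ is a $\ddb$-manifold by Lemma~\ref{lem-criterion}.

Suppose that $n\geq4$. A linear subspace $\CC^2\subset\CC^m$ defines a Hopf
surface $S\subset D$, of codimension $n-2\geq2$ in $X^n$. The topological
blow-up formula \cite[Chapter 4, \S~6]{GH94} reads
\[
 b_k(\Bl_SX^n)=b_k(X^n)+\sum_{r=1}^{n-3}b_{k-2r}(S).
\]
In particular $b_3(\Bl_SX^n)=b_3(X^n)+1$. By (F5), $b_3(X^n)$ is even. So
$b_3(\Bl_SX^n)$ is odd, and (F5) shows that $\Bl_SX^n$ is not a
$\ddb$-manifold.
\end{proof}

\end{document}
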